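\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=27mm,tmargin=27mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.15}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hi}{\mathrm{high}}
\newcommand{\lo}{\mathrm{low}}

\begin{document}

\noindent{\Large\bfseries\scshape Majority Colourings of Digraphs\\[0.5ex] with a Sparse Fourth Colour}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.} We prove that every digraph of sufficiently large minimum outdegree has a vertex 4-colouring in which each vertex shares its colour with at most a $\frac{5}{12}+\epsilon$ fraction of its out-neighbours. This improves the fraction $\frac12$ of Kreutzer, Oum, Seymour, van der Zypen and Wood. Alternatively, one can keep the fraction $\frac12$ for three of the colours and lower it to $\epsilon$ for the fourth. No upper bound is assumed on the indegrees, the outdegrees or the number of vertices.

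\bigskip
\hrule

\section{Introduction}
\label{Intro}

In a vertex-coloured digraph, the \emph{load} of colour $i$ at a vertex $v$ is the fraction of the out-neighbours of $v$ that are coloured $i$. A \emph{$(\beta_1,\dots,\beta_q)$-colouring} is a colouring with colours $1,\dots,q$ in which, for each $i$, the load of $i$ is at most $\beta_i$ at every vertex coloured $i$. When every $\beta_i$ equals $\frac12$, this is a \emph{majority colouring}. All digraphs in this paper are finite, without loops or parallel arcs.

\citet{KOSZW} proved that every digraph has a majority 4-colouring, and conjectured that three colours suffice. More generally, a $(\beta_1,\dots,\beta_q)$-colouring exists whenever the $\beta_i$ are positive and sum to at least 2. This is a result of Ball, in a form due to \citet{Alon06}; see \citep{GKP}. With four colours the fraction $\frac12$ cannot be lowered for all digraphs, because of the regular tournament on five vertices. We show that it can be lowered as soon as the outdegrees exceed an absolute constant, and that the sum of the four fractions can be brought arbitrarily close to its conjectured value $\frac32$ for three colours.

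\begin{thm}
\label{Main}
For every $\epsilon>0$ there is an integer $\delta$ such that for every $c\in[0,\frac16]$, every digraph with minimum outdegree at least $\delta$ has a $(\beta,\beta,\beta,\gamma)$-colouring, where
$$\beta=\tfrac12-c+\epsilon\qquad\text{and}\qquad\gamma=5c+\epsilon.$$
\end{thm}

Taking $c=\frac1{12}$ makes the four fractions equal.

\begin{cor}
\label{Equal}
For every $\epsilon>0$, every digraph of sufficiently large minimum outdegree has a 4-colouring in which the load of each vertex's own colour is at most $\frac5{12}+\epsilon$.
\end{cor}

At the other end of the range, apply Theorem~\ref{Main} with both parameters equal to $\frac\epsilon6$. This gives a true majority colouring whose fourth colour class is very sparse. The conjecture asks for that class to be empty.

\begin{cor}
\label{Sparse}
For every $\epsilon\in(0,\frac12]$, every digraph of sufficiently large minimum outdegree has a $(\frac12,\frac12,\frac12,\epsilon)$-colouring.
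\end{cor}

The proof gives $\delta=O(\epsilon^{-72})$, which we have not tried to optimise. The results also apply to an arbitrary digraph, with the conclusion holding at each vertex of outdegree at least $\delta$. To see this, add a complete digraph on $\delta+1$ new vertices, and join each vertex of smaller outdegree to all of them.

The next example shows that $5c$ in Theorem~\ref{Main} cannot be replaced by anything less than $2c$, and that $\frac5{12}$ in Corollary~\ref{Equal} cannot be replaced by anything less than $\frac13$. It combines a construction of \citet{Thomassen85} with the device, used in \citep{KOSZW}, of attaching new vertices to every subset of a given size.

\begin{prop}
\label{Lower}
If $\beta,\gamma\geq0$ and $2\beta+\gamma<1$, then there are digraphs of arbitrarily large minimum outdegree with no $(\beta,\beta,\beta,\gamma)$-colouring.
\end{prop}

\begin{proof}
Choose arbitrarily large integers $r$ and $r'$ with $r>\beta(2r+r')$ and $r'>\gamma(2r+r')$. By \citep{Thomassen85}, there is a digraph $H$ with all outdegrees $r$ and no even directed cycle. In every 2-colouring of $H$, some vertex has the same colour as all its out-neighbours, since otherwise the bichromatic arcs would contain a directed cycle, necessarily even.

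Take a digraph on $3r$ vertices with all outdegrees $2r$. For each set $S$ of $r$ of these vertices, add a copy $H_S$ of $H$ and all arcs from $H_S$ to $S$. The resulting digraph $K$ has all outdegrees $2r$. In a 3-colouring of $K$ some $S$ is monochromatic, and either $H_S$ uses the colour of $S$ or $H_S$ is 2-coloured. In both cases some vertex has at least $r$ out-neighbours of its own colour.

Now take $r'$ disjoint copies of $K$. For each set $S$ of $r'$ of their vertices, add a further copy $K_S$ of $K$ and all arcs from $K_S$ to $S$. Suppose that this digraph has a $(\beta,\beta,\beta,\gamma)$-colouring. Since $\beta<\frac12$, each of the first $r'$ copies uses colour 4, so some $S$ is entirely coloured 4. By the choice of $r'$, colour 4 does not appear in $K_S$. Hence some vertex of $K_S$ has own-colour load at least $r/(2r+r')>\beta$, a contradiction.
\end{proof}

We do not close the gap between $2c$ and $5c$, and we do not prove the 3-colouring conjecture.

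The difficulty in Theorem~\ref{Main} comes from vertices of very large indegree. However they are coloured, some of their in-neighbours may see a highly atypical out-neighbourhood and be forced to react, and each reaction may force others. We colour the digraph in layers, so that the errors caused by rounding probability vectors to colours are small on average near each vertex (Section~\ref{Rounding}). We then choose these vectors by a rule under which a reaction travels only two steps (Sections~\ref{Labels} and~\ref{Four}). Section~\ref{Generalisation} treats lists and more colours.

The following earlier work is closely related.

\begin{itemize}
\item \citet{ABG} proved that every digraph is majority 4-choosable. \citet{GKP} and \citet{KS} proved that lists of size $q$ allow every own-colour load to be at most $\frac2q$. Weighting the vertices by a Perron eigenvector, as in \citep{GKP}, is the source of the weights in Section~\ref{Rounding}. \citet{FLC} use the logarithms of vertex weights to cut a digraph of bounded outdegree into layers, in work on Burr's conjecture.

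\item Random colouring gives majority 3-colourings when the minimum outdegree is at least logarithmic in the number of vertices or in the maximum indegree \citep{KOSZW}, and for tournaments of large minimum outdegree \citep{GKP}. Theorem~\ref{Main} needs no hypothesis of this kind.

\item \citet{ALSS} proved the conjecture for digraphs with chromatic number at most 6, dichromatic number at most 3, or maximum outdegree at most 4. \citet{ACKK} proved it for random digraphs. In the fractional setting, \citet{BM} lowered the total weight from 4 to below $3.736$.
\end{itemize}

\section{Rounding in Layers}
\label{Rounding}

We use two standard tools. McDiarmid's inequality \citep{McDiarmid} says that if $f$ is a function of independent random variables, and changing the $i$-th variable changes $f$ by at most $b_i$, then $\mathbf{P}(f>\E f+s)\leq\exp(-2s^2/\sum_ib_i^2)$ for $s>0$. The Local Lemma \citep{EL75,AS} concerns finitely many events $E$, each determined by some of a family of independent variables, and each given a weight $y_E\in[0,1)$. It says that if $\mathbf{P}(E)\leq y_E\prod_{E'}(1-y_{E'})$ for each $E$, where $E'$ ranges over the other events sharing a variable with $E$, then with positive probability no event occurs.

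The first lemma combines these for functions that may depend on any number of variables.

\begin{lem}
\label{Lipschitz}
For every $\eta>0$ there is a number $\delta_0\geq1$ with the following property. Let $(X_z)$ be finitely many independent random variables with finite ranges, and let $(f_v)$ be finitely many real functions of them. Suppose that changing $X_z$ changes $f_v$ by at most $b_{vz}$, where for all $v$ and $z$,
$$0\leq b_{vz}\leq m_v\leq\frac1{\delta_0},\qquad\sum_zb_{vz}\leq1,\qquad\sum_vb_{vz}\leq10.$$
Then with positive probability, every $v$ satisfies
$$f_v\leq\E f_v+4\eta\sum_zb_{vz}+8m_v^{1/4}.$$
\end{lem}

\begin{proof}
Let $y_j:=\exp(-2^{j/2})$. Choose $\delta_0$ so that the sum of $20\cdot2^jy_j$ over all integers $j\geq0$ with $2^{j+1}>\delta_0$ is at most $\eta^2$.

For $j\geq-1$, let $Z_{v,j}:=\{z:b_{vz}>2^{-j-1}\}$ and $N_{v,j}:=|Z_{v,j}|$. Then $N_{v,j}\leq2^{j+1}$ and $Z_{v,-1}=\emptyset$. Let $J_v$ be the set of $j\geq0$ with $Z_{v,j}\neq Z_{v,j-1}$. Each $j\in J_v$ satisfies $2^{-j-1}<m_v\leq1/\delta_0$. Define
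$$D_{v,j}:=\E(f_v\mid X_z,\,z\in Z_{v,j})-\E(f_v\mid X_z,\,z\in Z_{v,j-1}),$$
so that $f_v-\E f_v=\sum_{j\in J_v}D_{v,j}$. For $j\in J_v$, let $E_{v,j}$ be the event that
$$D_{v,j}>s_{v,j}:=\eta N_{v,j}2^{-j}+2^{-j/4}.$$
Once the variables in $Z_{v,j-1}$ are fixed, $D_{v,j}$ has mean zero and depends on at most $N_{v,j}$ variables, each of which changes it by at most $2^{-j}$. McDiarmid's inequality gives
$$\mathbf{P}(E_{v,j})\leq\exp\Bigl(-\frac{2\cdot4^js_{v,j}^2}{N_{v,j}}\Bigr)\leq\exp\Bigl(-2\eta^2N_{v,j}-\frac{2\cdot2^{3j/2}}{N_{v,j}}\Bigr)\leq y_j\exp(-2\eta^2N_{v,j}).$$

Give $E_{v,j}$ the weight $y_j<\frac12$. This event is determined by the variables in $Z_{v,j}$. For given $z$ and $j$, at most $20\cdot2^j$ indices $v$ have $z\in Z_{v,j}$. So the events involving any one variable have total weight at most $\eta^2$, and the events sharing a variable with $E_{v,j}$ have total weight at most $\eta^2N_{v,j}$. Since $1-y\geq e^{-2y}$ for $y\in[0,\frac12]$, the Local Lemma applies.

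When no event occurs, $f_v-\E f_v\leq\sum_{j\in J_v}s_{v,j}$. Summing geometric series,
$$\sum_{j\in J_v}N_{v,j}2^{-j}\leq\sum_z\;\sum_{j\,:\,2^{-j}<2b_{vz}}2^{-j}\leq4\sum_zb_{vz}
\quad\text{and}\quad
\sum_{j\in J_v}2^{-j/4}\leq\frac{(2m_v)^{1/4}}{1-2^{-1/4}}\leq8m_v^{1/4}.\qedhere$$
\end{proof}

Let $G$ be a digraph with minimum outdegree at least $\delta$. Let $A$ be the matrix with $A_{vu}=1/\deg^+(v)$ if $vu$ is an arc, and $A_{vu}=0$ otherwise. Every positive power of $A$ has row sums 1 and entries at most $1/\delta$.

Suppose that $V(G)$ is partitioned into \emph{layers} $V_0,\dots,V_T$, some of which may be empty, and write $\ell(v)=t$ for $v\in V_t$. We colour the layers in order, from a finite set of colours. At step $t$, a \emph{rule} assigns a probability vector $x_z$ on the colours to each $z\in V_t$. The rule may use the colours of the earlier layers. Then each $z\in V_t$ receives a colour $\phi(z)$ in the support of $x_z$. The rounding error at $z$ is $\xi_z:=e_{\phi(z)}-x_z$, where $e_i$ is the unit vector of colour $i$. For every vertex $u$ and $0\leq s\leq t\leq T+1$, define
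$$\nu_u(s,t):=\sum_{z\,:\,s\leq\ell(z)<t}A_{uz}\,\xi_z\qquad\text{and}\qquad R_u(s):=\max_{s\leq t\leq T+1}\|\nu_u(s,t)\|,$$
where the norm is Euclidean. We regard $R(s)$ as a column vector indexed by $V(G)$.

It is not possible to keep every $R_u(s)$ small. The next lemma controls the averages that we need.

\begin{lem}
\label{Layers}
For every $\alpha>0$ there is an integer $\delta$ such that every digraph with minimum outdegree at least $\delta$ has a partition into layers with the following property. For every rule, the colours can be chosen so that for every $s$ and every $v\in V_s$,
$$R_v(s)+(AR(s))_v+(A^2R(s))_v\leq\alpha.$$
\end{lem}

\begin{proof}
Let $\rho:=\alpha/6$ and $\eta:=\rho^3/64$, and take $\delta_0$ from Lemma~\ref{Lipschitz}. Choose $\delta\geq\delta_0$ so that $\delta^{-1}+544\,\delta^{-1/8}\leq\rho^3/4$. Let $B:=\frac13(I+A+A^2)$ and $b:=BA$. Both matrices have row sums 1, and $b$ has entries at most $1/\delta$.

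The row vector $\pi:=\sum_{j\geq0}2^{-j}\mathbf{1}^{\mathsf T}A^j$ is positive and satisfies $\pi A\leq2\pi$. Hence $\pi b\leq5\pi$. Scale $\pi$ so that its largest entry is 1, and let $V_t:=\{v:2^{-t-1}<\pi_v\leq2^{-t}\}$. If $z\in V_t$, then $\pi_v/\pi_z>2^{t-\ell(v)-1}$ for every $v$, and so
\begin{equation}
\label{Column}
\sum_{v\,:\,\ell(v)\leq t}2^{t-\ell(v)}\,b_{vz}\leq10.
\end{equation}

Let $\nu^*_u(s,t):=\nu_u(s,t')$, where $t'$ is the least integer in $[s,t]$ with $\|\nu_u(s,t')\|>\rho$, or $t'=t$ if there is none. For $v\in V_s$ and $t\geq s$, define
$$F_v(t):=\sum_uB_{vu}\|\nu^*_u(s,t)\|^2.$$
Thus $F_v(s)=0$, and $F_v(t)$ is known before step $t$.

At step $t$, colour each $z\in V_t$ independently according to $x_z$, and consider $v\in V_s$ with $s\leq t$. For each $u$, depending only on the earlier layers, $\nu^*_u(s,t+1)$ equals either $\nu^*_u(s,t)$ or $\nu^*_u(s,t)+\sum_{z\in V_t}A_{uz}\xi_z$. The vectors $\xi_z$ are independent, with mean zero and $\E\|\xi_z\|^2\leq1$. Therefore
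$$\E F_v(t+1)\leq F_v(t)+\sum_uB_{vu}\sum_{z\in V_t}A_{uz}^2\leq F_v(t)+\frac1\delta\sum_{z\in V_t}b_{vz}.$$
Each vector $\nu^*_u(s,t+1)$ has norm at most $\sqrt2$, and changing the colour of $z$ moves it by at most $\sqrt2A_{uz}$. So this change alters $F_v(t+1)$ by at most $4b_{vz}$. By \eqref{Column}, Lemma~\ref{Lipschitz} applies to the functions $\frac14F_v(t+1)$ for $\ell(v)\leq t$, with $m_v=\min\{\delta^{-1},10\cdot2^{\ell(v)-t}\}\leq\delta^{-1/2}(10\cdot2^{\ell(v)-t})^{1/2}$. We can thus colour $V_t$ so that for all these $v$,
$$F_v(t+1)\leq F_v(t)+(\delta^{-1}+16\eta)\sum_{z\in V_t}b_{vz}+32\,\delta^{-1/8}\bigl(10\cdot2^{\ell(v)-t}\bigr)^{1/8}.$$

Do this at every step. Since $\sum_{r\geq0}(10\cdot2^{-r})^{1/8}<17$, summing over $t$ gives
$$F_v(T+1)\leq\delta^{-1}+16\eta+544\,\delta^{-1/8}\leq\tfrac12\rho^3.$$
If $R_u(s)>\rho$, then $\|\nu^*_u(s,T+1)\|>\rho$. So the sum of $B_{vu}$ over such vertices $u$ is at most $\rho/2$. As $R_u(s)\leq\sqrt2$ for all $u$, we have $(BR(s))_v\leq2\rho=\alpha/3$.
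\end{proof}

\section{Stable Labels}
\label{Labels}

Each uncoloured vertex will announce upper bounds on its future probability vector. Its in-neighbours rely on these bounds, so they must change very little unless there is a substantial rounding error nearby. We arrange this with a random threshold.

Consider a finite set of \emph{labels} and a set of $m$ \emph{tests}. Each test takes a real value at each time $0,1,2,\dots$, and each label has a specified subset of the tests. Say that a label is \emph{$\theta$-valid} at time $t$ if all its tests have value at most $\theta$ at that time.

\begin{lem}
\label{Stable}
Let $\epsilon>0$, and suppose that at each time some label is $0$-valid. Then there are probability vectors $w(t)$ on the labels, with $w(t)$ depending only on the values of the tests up to time $t$, such that:
\begin{enumerate}
\item[(a)] every label in the support of $w(t)$ is $\epsilon$-valid at time $t$;
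\item[(b)] if $r\geq0$ and $s\leq t$, and $S(t')\leq S(s)+r$ for every test $S$ and every $t'\in[s,t]$, then $\|w(t)-w(s)\|_1\leq2mr/\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the labels, and choose $\theta$ uniformly from $[0,\epsilon]$. At time 0, take the first $0$-valid label. At each later time, keep the current label if it is $\theta$-valid, and otherwise switch to the first $0$-valid label. Let $w(t)$ be the distribution of the label held at time $t$. This label is $\theta$-valid, which gives (a).

If the labels held at times $s$ and $t$ differ, consider the first switch after time $s$, say at time $t'$. Some test $S$ then satisfies $S(s)\leq\theta<S(t')\leq S(s)+r$. So $\theta$ lies in one of the $m$ intervals $[S(s),S(s)+r)$. This has probability at most $mr/\epsilon$, which gives (b).
\end{proof}

\section{Four Colours}
\label{Four}

\begin{proof}[Proof of Theorem~\ref{Main}]
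It suffices to take $\epsilon\leq1$ and prove the theorem with $2\epsilon$ in place of $\epsilon$. Apply Lemma~\ref{Layers} with $\alpha:=\epsilon^3/192$. We now describe the rule.

\emph{Time $t$} is the moment just before step $t$, when the uncoloured vertices are those with $\ell(v)\geq t$. For such a vertex $v$, let $o_i=o_i(v,t)$ be the fraction of all its out-neighbours that have already been coloured $i$, and let $o:=o_1+o_2+o_3+o_4$. The letters $i,j,k$ denote the colours $1,2,3$ in some order.

\paragraph{Labels.} Each uncoloured vertex $v$ has two families of labels. The first family consists of $0,1,2,3$, with the six tests
$$P_i:=o_i+\tfrac25o_4-\tfrac12o-c\qquad\text{and}\qquad Q_i:=o_i-\tfrac12o+c.$$
Label 0 has the tests $P_1,P_2,P_3$, and label $i$ has the tests $Q_j,Q_k$. If $P_i>0$, then
$$o_j+o_k=o-o_i-o_4<\tfrac12o-c,$$
so label $i$ is $0$-valid. Thus some label is always $0$-valid. Let $w_v(t)=(w^0,w^1,w^2,w^3)$ be the vectors given by Lemma~\ref{Stable}.

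Having found these vectors for all uncoloured vertices at time $t$, put
$$n=n(v,t):=\sum_{u\,:\,\ell(u)\geq t}A_{vu}\,w^0_u(t).$$
The second family consists of the labels $\hi$ and $\lo$, with the four tests
$$S:=o_4+\tfrac56n-5c\qquad\text{and}\qquad S_i:=2c-o_i-o_4-\tfrac13n.$$
Label $\hi$ has the test $S$, and label $\lo$ has the tests $S_1,S_2,S_3$. If $S>0$, then $o_4+\frac13n\geq\frac25(o_4+\frac56n)>2c$, so label $\lo$ is $0$-valid. Let $w'_v(t)=(w^{\hi},w^{\lo})$ be the vectors given by Lemma~\ref{Stable}.

Let $h^i:=\frac12(e_j+e_k)$. The bounds announced by $v$ at time $t$ form the vector
$$p_v(t):=\sum_{i=1}^3w^ih^i+w^0w^{\hi}\bigl(\tfrac16,\tfrac16,\tfrac16,\tfrac56\bigr)+w^0w^{\lo}\bigl(\tfrac13,\tfrac13,\tfrac13,\tfrac13\bigr).$$
By checking the five vectors in this convex combination, we see that $p=p_v(t)$ satisfies
\begin{equation}
\label{Caps}
p_i+\tfrac25p_4\leq\tfrac12,\qquad p_4\leq\tfrac56w^0,\qquad p_j+p_k\leq1-\tfrac13w^0,\qquad p_1+p_2+p_3\leq1.
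\end{equation}

\paragraph{The rule.} Let $v\in V_t$. At time $t$, estimate the loads at $v$ by
$$y=y(v):=(o_1,o_2,o_3,o_4)+\sum_{u\,:\,\ell(u)\geq t}A_{vu}\,p_u(t).$$
The coefficients $A_{vu}$ here sum to $1-o$. Call colour $i\in\{1,2,3\}$ \emph{free} if $y_i\leq\frac12-c+\epsilon$, and call colour 4 \emph{free} if $y_4\leq5c+\epsilon$. We construct a probability vector $x_v$ that is supported on free colours and satisfies $x_v\leq p_v(t)$ in each coordinate. It is enough to do this for each of the five vectors that has a positive coefficient in $p_v(t)$, and then take the same convex combination.

Suppose that $w^i>0$. Then $Q_j\leq\epsilon$, so \eqref{Caps} gives $y_j\leq o_j+\frac12(1-o)\leq\frac12-c+\epsilon$. Thus $j$ is free, and likewise $k$. Use $h^i$ itself.

Suppose that $w^0w^{\hi}>0$. Then $y_4\leq o_4+\frac56n\leq5c+\epsilon$, so colour 4 is free. Also $y_1+y_2+y_3\leq1$, so some $i$ has $y_i\leq\frac13\leq\frac12-c$. Use $\frac16e_i+\frac56e_4$.

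Finally, suppose that $w^0w^{\lo}>0$. Since $S_i\leq\epsilon$,
$$y_j+y_k\leq o_j+o_k+(1-o)-\tfrac13n=1-o_i-o_4-\tfrac13n\leq1-2c+\epsilon.$$
This holds for every pair $j,k$, so at most one of the colours $1,2,3$ is not free. If all three are free, use $\frac13(e_1+e_2+e_3)$. Otherwise, say $i$ is not free. Since $P_i\leq\epsilon$,
$$y_i+\tfrac25y_4\leq o_i+\tfrac25o_4+\tfrac12(1-o)\leq\tfrac12+c+\epsilon.$$
As $y_i>\frac12-c+\epsilon$, it follows that $y_4<5c$, so colour 4 is free. Use $\frac13(e_j+e_k+e_4)$.

This completes the rule. Let $\phi$ be the colouring given by Lemma~\ref{Layers}. By \eqref{Caps}, and since $x_z$ is a probability vector, every vertex $z$ satisfies
\begin{equation}
\label{Drift}
x_{z,i}+\tfrac25x_{z,4}\leq\tfrac12,\qquad x_{z,4}\leq\tfrac56w^0_z(\ell(z)),\qquad x_{z,i}+x_{z,4}\geq\tfrac13w^0_z(\ell(z)).
\end{equation}

\paragraph{Stability.} Fix $s$ and write $R:=R(s)$. Consider a vertex $u$ and a time $t$ with $s\leq t\leq\ell(u)$, and write $\nu:=\nu_u(s,t)$. By the first inequality in \eqref{Drift}, the test $P_i$ of $u$ satisfies
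$$P_i(t)-P_i(s)=\sum_{z\,:\,s\leq\ell(z)<t}A_{uz}\bigl(x_{z,i}+\tfrac25x_{z,4}-\tfrac12\bigr)+\nu_i+\tfrac25\nu_4\leq2R_u.$$
Similarly $Q_i(t)-Q_i(s)\leq\nu_i\leq R_u$. These bounds hold for all such $t$, so Lemma~\ref{Stable}(b) gives
\begin{equation}
\label{First}
\|w_u(t)-w_u(s)\|_1\leq\frac{24}{\epsilon}R_u.
\end{equation}

Next consider the test $S$ of $u$. An out-neighbour $z$ with $\ell(z)<s$ contributes nothing to $S(t)-S(s)$. If $\ell(z)\geq t$, then $z$ contributes $\frac56A_{uz}(w^0_z(t)-w^0_z(s))$. If $s\leq\ell(z)<t$, then by \eqref{Drift} it contributes
$$A_{uz}\bigl(\xi_{z,4}+x_{z,4}-\tfrac56w^0_z(s)\bigr)\leq A_{uz}\,\xi_{z,4}+\tfrac56A_{uz}\bigl(w^0_z(\ell(z))-w^0_z(s)\bigr).$$
Applying \eqref{First} to each $z$ gives $S(t)-S(s)\leq\nu_4+\frac{24}\epsilon(AR)_u$. The same calculation, using the last inequality in \eqref{Drift}, gives $S_i(t)-S_i(s)\leq-\nu_i-\nu_4+\frac{24}\epsilon(AR)_u$. So each of the four tests rises by at most $2R_u+\frac{24}\epsilon(AR)_u$, and Lemma~\ref{Stable}(b) gives
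\begin{equation}
\label{Second}
\|w'_u(t)-w'_u(s)\|_1\leq\frac{16}{\epsilon}R_u+\frac{192}{\epsilon^2}(AR)_u.
\end{equation}
Each coordinate of $p_u$ changes by at most the sum of the left-hand sides of \eqref{First} and \eqref{Second}. Taking $t=\ell(u)$, we conclude that for every colour $a$ and every $u$ with $\ell(u)\geq s$,
\begin{equation}
\label{Promise}
x_{u,a}\leq p_{u,a}(\ell(u))\leq p_{u,a}(s)+\frac{40}{\epsilon}R_u+\frac{192}{\epsilon^2}(AR)_u.
\end{equation}

\paragraph{The final loads.} Let $v\in V_s$ and $a:=\phi(v)$. By \eqref{Promise} and Lemma~\ref{Layers}, the load of $a$ at $v$ is
\begin{align*}
o_a(v,s)+\sum_{u\,:\,\ell(u)\geq s}A_{vu}(x_{u,a}+\xi_{u,a})
&\leq y_a(v)+R_v+\frac{40}{\epsilon}(AR)_v+\frac{192}{\epsilon^2}(A^2R)_v\\
&\leq y_a(v)+\frac{192\,\alpha}{\epsilon^2}=y_a(v)+\epsilon.
\end{align*}
Since $a$ is free at $v$, this is at most $\frac12-c+2\epsilon$ if $a\leq3$, and at most $5c+2\epsilon$ if $a=4$.
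\end{proof}

\section{Multi-Colour Generalisation}
\label{Generalisation}

Recall that lists of size $2k$ allow every own-colour load to be at most $\frac1k$ \citep{GKP,KS}. \citet{GKP} asked whether $2k-1$ colours suffice, with or without lists. For large minimum outdegree, we show that lists of size $2k-1$ suffice once a single, very sparse colour is made available to all vertices.

\begin{thm}
\label{Lists}
For every integer $k\geq2$ and every $\epsilon>0$ there is an integer $\delta$ with the following property. Let $c\in[0,\frac1k]$, let $G$ be a digraph with minimum outdegree at least $\delta$, and give each vertex $v$ a set $L(v)$ of $2k-1$ positive integers. Then $G$ has a colouring $\phi$ with $\phi(v)\in L(v)\cup\{0\}$ such that the load of $\phi(v)$ at $v$ is at most $\frac1k-c+\epsilon$ if $\phi(v)\neq0$, and at most $3k^2c+\epsilon$ if $\phi(v)=0$.
\end{thm}

\begin{proof}
We argue as in Section~\ref{Four}, with a single family of labels. Again it suffices to take $\epsilon\leq1$ and lose $2\epsilon$. Apply Lemma~\ref{Layers} with $\alpha:=\epsilon^2/(16k)$. Define $o_i$ for every colour $i$ as before, let $o:=\sum_io_i$, and put
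$$g:=\frac1k-\frac1{2k-1}=\frac{k-1}{k(2k-1)}.$$

The labels of $v$ are 0 and the $k$-element subsets of $L(v)$. For $i\in L(v)$, define the tests
$$P_i:=o_i+g\,o_0-\tfrac1ko-(k-1)c\qquad\text{and}\qquad Q_i:=o_i-\tfrac1ko+c.$$
Label 0 has all the tests $P_i$, and label $J$ has the tests $Q_j$ for $j\in J$. Suppose that $P_i>0$. If $k-1$ other colours $j\in L(v)$ had $Q_j>0$, then adding these $k$ inequalities would give $\sum_{j\in L(v)}o_j+g\,o_0>o$, which is impossible. So at least $k$ colours $j\in L(v)$ have $Q_j\leq0$. Thus some label is always $0$-valid. Take $w_v(t)$ from Lemma~\ref{Stable}, and let
$$p_v(t):=w^0\Bigl(e_0+\frac1{2k-1}\sum_{i\in L(v)}e_i\Bigr)+\sum_Jw^J\,\frac1k\sum_{j\in J}e_j.$$
This vector satisfies $p_i+g\,p_0\leq\frac1k$ for every colour $i\neq0$.

Define $y(v)$ as before. Call $i\in L(v)$ free if $y_i\leq\frac1k-c+\epsilon$, and call 0 free if $y_0\leq3k^2c$. If $w^J>0$, then each $j\in J$ has $y_j\leq o_j+\frac1k(1-o)\leq\frac1k-c+\epsilon$, and we use the uniform distribution on $J$. If $w^0>0$, we put probability $\frac1{2k-1}$ on each free colour in $L(v)$, and the remainder on colour 0. The remainder is positive only if some $i\in L(v)$ is not free. In that case
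$$y_i+g\,y_0\leq o_i+g\,o_0+\tfrac1k(1-o)\leq\tfrac1k+(k-1)c+\epsilon,$$
so $y_0<kc/g\leq3k^2c$ and colour 0 is free. We obtain a probability vector $x_v\leq p_v(\ell(v))$ supported on free colours.

Let $\phi$ be given by Lemma~\ref{Layers}, fix $s$, and write $R:=R(s)$. Since $x_{z,i}+g\,x_{z,0}\leq\frac1k$ for all $z$ and all $i\neq0$, each test of a vertex $u$ rises by at most $2R_u$ after time $s$. There are fewer than $4k$ tests. So by Lemma~\ref{Stable}(b), each coordinate of $p_u$ changes by at most $16kR_u/\epsilon$ between times $s$ and $\ell(u)$. Hence for $v\in V_s$, the load of $a:=\phi(v)$ at $v$ is at most
$$y_a(v)+R_v+\frac{16k}{\epsilon}(AR)_v\leq y_a(v)+\epsilon.$$
Since $a$ is free at $v$, the result follows.
\end{proof}

Taking equal lists and $c=1/(3k^3+k)$ shows that, for large minimum outdegree, $2k$ colours allow every own-colour load to be at most $\frac{3k}{3k^2+1}+\epsilon$. For small $\epsilon$ this is less than $\frac1k$.

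\section{Open Problems}

Besides the 3-colouring conjecture itself, these results suggest the following questions.

\begin{enumerate}
\item Can $\frac5{12}$ be replaced by $\frac13$ in Corollary~\ref{Equal}? More generally, can $5c$ be replaced by $2c$ in Theorem~\ref{Main}? By Proposition~\ref{Lower}, both would be best possible.

\item Does every digraph have a $(\frac12,\frac12,\frac12,\epsilon)$-colouring for every $\epsilon>0$, with no condition on its outdegrees? This is equivalent to asking for a majority 4-colouring in which one colour class contains no arc.

\item Is there a constant $\beta<\frac12$ such that Corollary~\ref{Equal} holds with the fraction $\beta$ for arbitrary lists of size 4? Our proofs use one colour that is available to every vertex.

\item For $k\geq3$, can colour 0 be dispensed with in Theorem~\ref{Lists} for some $c=c(k)>0$? For $k=2$ it cannot, as the digraph $K$ in the proof of Proposition~\ref{Lower} shows.
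\end{enumerate}

\end{document}
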